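\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Geom}{Geom}
\DeclareMathOperator{\re}{Re}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}

\title{The Most Frequent Subsequence of a Word and the\\ Maximum Output Entropy of the Deletion Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how evenly the subsequences of a single word can be distributed. By averaging, every binary word of length $n$ has a subsequence that occurs at least $(3/2-o(1))^n$ times, and it was not known whether $3/2$ is the right constant. We prove that it is not: for every alphabet size $k$, the averaging bound $(1+1/k)^n$ is off by an exponential factor. We deduce this from a sharp estimate for the deletion channel. If each letter is retained with probability $p$, then the largest output entropy that a fixed input can produce is $p\log k-\Theta_k(p^{11/3})$ per input letter. The exponent $11/3$ is attained by concatenating random balanced blocks of length about $p^{-5/3}$.
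\end{abstract}

\section{Introduction}
An \emph{occurrence} of a word $y$ in a word $x$ is a set of positions of $x$, not necessarily consecutive, whose letters spell $y$. Let $N(x,y)$ be the number of occurrences. A basic extremal problem is to choose $x$ so that all of these counts are small at once. For an alphabet $\Sigma$ of size $k\geq 2$, put
\[
M_k(n):=\min_{x\in\Sigma^n}\max_y N(x,y),\qquad \mu_k:=\lim_{n\to\infty}M_k(n)^{1/n}.
\]
Fang \cite{fang} introduced this problem, showed that the limit exists, and asked for better bounds on it. His lower bound is an averaging argument. The $\binom nm$ sets of $m$ positions are shared among $k^m$ words, so
\begin{align}\label{eq:averaging}
\max_{y\in\Sigma^m}N(x,y)\geq\binom nm k^{-m},
\end{align}
and taking $m\approx n/(k+1)$ gives $\mu_k\geq 1+1/k$.

Over large alphabets, Bukh and Saatashvili \cite{bukh} proved that $\mu_k^k=k^{1/4+o(1)}$, so averaging is not tight once $k$ is large enough. Their argument uses common subsequences of permutations and does not reach small alphabets. For binary words, the bounds recorded in \cite{fang,bukh} are
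\[
3/2\leq\mu_2\leq\sqrt{1+\sqrt2}\approx1.554.
\]
Computation has not moved the lower end: the exact value of $M_2(40)$ certifies only $\mu_2\geq1.474$.

To have $\mu_2=3/2$, one would need words whose random subsequences are uniformly distributed, up to subexponential factors. In this paper we show that such words do not exist, over any alphabet. We also determine, up to a constant factor, how close to uniform a random subsequence of a fixed word can be.

\subsection{The Output Entropy of the Deletion Channel}\label{sec:entropy}
The \emph{deletion channel} with retention probability $p$ keeps each letter of $x\in\Sigma^n$ independently with probability $p$. The resulting subsequence $Y$ is called a \emph{trace} of $x$. Let $P_x$ be its law, and let $U_n$ be the law of a trace of a uniformly random word of length $n$. Thus, for $y\in\Sigma^m$,
\[
P_x(y)=N(x,y)\,p^m(1-p)^{n-m},\qquad U_n(y)=\binom nm k^{-m}p^m(1-p)^{n-m}.
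\]
We measure the non-uniformity of $x$ by the Kullback--Leibler divergence
\begin{align}\label{eq:Delta}
\Delta(x):=D(P_x\|U_n)=\E\log\frac{N(x,Y)}{\binom{n}{|Y|}k^{-|Y|}}=pn\log k-H\big(Y\,\big|\,|Y|\big).
\end{align}
The middle expression is the amount by which a typical subsequence beats (\ref{eq:averaging}). The last expression is the amount by which the output entropy falls short of its trivial maximum. We will see that the limit
\[
\Delta_\infty(p):=\lim_{n\to\infty}\frac1n\min_{x\in\Sigma^n}\Delta(x)
\]
exists and equals the infimum over $n$. So the largest output entropy per input letter is $p\log k-\Delta_\infty(p)$ in the limit.

\subsection{Our Results}\label{sec:results}
Our first result says that the averaging bound is always exponentially loose.

\begin{thm}\label{thm:frequent}
For every $k\geq2$ we have $\mu_k>1+1/k$. In particular, $\mu_2>3/2$. Moreover, there is a constant $c=c(k)>0$ such that, for every $\alpha\in(0,1)$ and all large enough $n$, every $x\in\Sigma^n$ satisfies
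\[
\max_{y\in\Sigma^m}N(x,y)\geq e^{c\alpha^{11/3}n}\binom nm k^{-m},\qquad m=\lfloor\alpha n\rfloor.
\]
\end{thm}

This is a consequence of our main result, which finds the order of $\Delta_\infty$ over the whole range of $p$.

\begin{thm}\label{thm:main}
For every $k\geq2$ there are constants $c,C>0$ such that, for all $p\in(0,1]$,
\[
c\,p^{11/3}\leq\Delta_\infty(p)\leq C\,p^{11/3}.
\]
In particular, $\Delta(x)\geq c\,p^{11/3}|x|$ for every word $x$.
\end{thm}

The constants are effective, but we have not optimized them. The gain over $3/2$ that our proof gives is numerically tiny, and we do not determine $\mu_2$.

For comparison, the trace of the alternating word $0101\cdots$ is a Markov chain that changes letter with probability $1/(2-p)$. Its divergence per input letter is therefore $(1/8+o(1))p^3$ as $p\to0$, which is far from optimal.

Here is an informal account of the exponent $11/3$. Build a word from random blocks of length $\ell/p$, each containing every letter equally often. Its trace differs from uniform noise in two ways. It is slightly too well balanced, which costs about $p^2/\ell$ per output letter. It also remembers the particular blocks that were chosen, which costs about $(p^2\ell)^2$. The two costs meet at $\ell=p^{-2/3}$, where they equal $p^{8/3}$ per output letter, or $p^{11/3}$ per input letter. The lower bound shows that no other word does better, and it uses only correlations between pairs of output letters.

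\subsection{More Prior Work}
\paragraph{Random Words.} If $X$ is uniform in $\Sigma^n$, then $\E\Delta(X)$ is the mutual information between $X$ and its trace. Isik, Pernice and Weissman \cite{ipw} bounded it from above using Jensen's inequality and a formula for the probability that two independent traces of $X$ agree. Our upper bound starts from those two steps, applied to a non-uniform $X$. Jeong and Pernice \cite{jp} proved that for binary words this mutual information is linear in $n$ for every $p>0$. That is the closest earlier result to our lower bound. It concerns the average word, while Theorem~\ref{thm:main} holds for every word.

\paragraph{Boundedly Many Deletions.} Extremal words for the conditional entropies of deletion channels have been studied when the number of deletions is a small constant; see \cite{singhvi,mazhang}. We are not aware of earlier results on the order of $\Delta_\infty$.

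\subsection{Organization}
Section~\ref{sec:prelim} fixes notation, derives Theorem~\ref{thm:frequent} from Theorem~\ref{thm:main}, and states the inequalities that we need. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds of Theorem~\ref{thm:main}, and can be read independently. Section~\ref{sec:open} lists open problems. Two routine lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Logarithms are natural, $h$ is the binary entropy function, and $\ii=\sqrt{-1}$. We identify $\Sigma$ with the set of $k$th roots of unity, so letters have modulus one and a uniform letter has mean zero. The symbols $c$ and $C$ denote positive constants that depend only on $k$ and may change from line to line.

We write $\Geom(\rho)$ for the geometric distribution on $\{1,2,\dots\}$ with mean $1/\rho$. When each positive integer is retained independently with probability $p$, we denote the retained positions by $I_1<I_2<\cdots$. They form a random walk from $0$ with $\Geom(p)$ steps. For $I\subseteq[n]$, the word $x_I$ is the subsequence of $x$ at the positions in $I$.

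\subsection{Initial Observations}
\begin{obs}\label{obs:basic}
The limit $\Delta_\infty(p)$ exists and equals $\inf_x\Delta(x)/|x|$, where $x$ ranges over nonempty words. It is nondecreasing in $p$ and at most $\log k$.
\end{obs}
\begin{proof}
Concatenation maps $P_x\otimes P_{x'}$ to $P_{xx'}$ and $U_n\otimes U_{n'}$ to $U_{n+n'}$. By data processing, $\Delta(xx')\leq\Delta(x)+\Delta(x')$, and Fekete's lemma gives the first claim. Further independent deletions map $P_x$ and $U_n$ to their counterparts at any smaller $p$, which gives monotonicity. The last claim follows from (\ref{eq:Delta}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frequent}, given Theorem~\ref{thm:main}]
The set of retained positions has entropy $nh(p)=H(|Y|)+\E\log\binom n{|Y|}$. Hence (\ref{eq:Delta}) gives
\[
\log\max_yN(x,y)\geq\E\log N(x,Y)\geq\Delta(x)+n\big(h(p)-p\log k\big)-\log(n+1).
\]
At $p=1/(k+1)$ we have $h(p)-p\log k=\log(1+1/k)$. Therefore $\mu_k\geq(1+1/k)e^{\Delta_\infty(1/(k+1))}>1+1/k$.

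For the second claim, let $\delta_m$ be the divergence of $x_I$ from the uniform law on $\Sigma^m$, where $I$ is a uniform $m$-subset of $[n]$. As in (\ref{eq:Delta}), the two sides of (\ref{eq:averaging}) differ by a factor of at least $e^{\delta_m}$. By data processing, $\delta_m$ is nondecreasing in $m$, and it is at most $n\log k$. With $p=\alpha/2$ and $m=\lfloor\alpha n\rfloor$, the Chernoff bound gives
\[
c\,p^{11/3}n\leq\Delta(x)=\E\,\delta_{|Y|}\leq\delta_m+e^{-\alpha n/6}\,n\log k.\qedhere
\]
\end{proof}

\subsection{Useful Inequalities}
We use the following two published facts.
\begin{itemize}
\item[(F1)] An integer-valued random variable with variance $v$ has entropy at most $\frac12\log(2\pi e(v+1/12))$ \cite{massey}.
\item[(F2)] Let $f_1,\dots,f_B$ be nonnegative functions of a family of independent random variables. If each variable is an argument of at most two of the functions, then $\E\prod_bf_b\leq\prod_b(\E f_b^2)^{1/2}$ \cite{finner}.
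\end{itemize}
The next lemma converts pair correlations into a loss of entropy.

\begin{lem}\label{lem:corr}
If $V$ is a random word in $\Sigma^m$ and $\mathcal R^2=\sum_{j<j'}|\E\,\overline{V_j}V_{j'}|^2$, then
\[
H(V)\leq m\log k-\tfrac1{128}\min\{\mathcal R^2,1\}.
\]
\end{lem}

We also need a Poincar\'e inequality for sums of geometric variables.

\begin{lem}\label{lem:poincare}
Let $K=G_1+\dots+G_m$, where the $G_j\sim\Geom(\rho_j)$ are independent. For every bounded complex-valued function $f$ with $\E f(K)=0$,
\[
\E|f(K)|^2\leq4\Big(\sum_j\rho_j^{-2}\Big)\,\E|f(K+1)-f(K)|^2.
\]
\end{lem}

\section{Lower Bound}\label{sec:lower}
We first show that a window of about $p^{-8/3}$ output letters loses a large constant amount of entropy, even when its starting point is known only approximately. We then show that the approximate starting points of many windows cost only a bounded amount of information each.

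Let $\sigma$ be the least eigenvalue of the matrix $(1/(a+b))_{1\leq a,b\leq3}$. This is the Gram matrix of $e^{-t},e^{-2t},e^{-3t}$ in $L^2(0,\infty)$, so $\sigma>0$. Fix a constant $A\geq1$, to be chosen in Subsection~\ref{sec:lower-proof}, and set
\[
W=\lceil Ap^{-4/3}\rceil,\qquad\beta=\frac{\sqrt\sigma}{40W},\qquad\gamma=p\beta.
\]
Throughout this section, $p$ is sufficiently small in terms of $A$ and $k$.

Let $x=x_1x_2\cdots$ be any infinite word, and let $Z\sim\Geom(1/W)$ be independent of the retained positions. For $j\geq0$ and $l\geq1$, define
\[
K_j=I_{Z+j},\qquad V_j=x_{K_j},\qquad R_{j,l}=\E\,\overline{V_j}V_{j+l}.
\]
Then $K_0\sim\Geom(p/W)$, and the later increments of $K_j$ are independent $\Geom(p)$ variables.

\begin{prop}\label{prop:window}
There is an absolute constant $c_1>0$ such that $H(V_1,\dots,V_{W^2})\leq W^2\log k-c_1A^{3/2}$.
\end{prop}

\subsection{Three Filters}
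For $\theta\in\mathbb R$ and $a\in\{1,2,3\}$, put
\[
r_a=1-a\gamma,\qquad z_a=r_ae^{\ii p\theta},\qquad u_a(t)=\sum_{s\geq1}z_a^{s-1}x_{t+s}.
\]
These bounded functions satisfy
\begin{align}\label{eq:recursion}
u_a(t-1)=x_t+z_au_a(t).
\end{align}
Fix $j$ with $0\leq j\leq W^2$, and consider the Gram matrix
\[
\Gamma_{ab}=\gamma\,\E\big[u_a(K_j)\overline{u_b(K_j)}\big].
\]
If $x$ were resampled uniformly along with the deletions, then $\Gamma_{ab}$ would be close to $1/(a+b)$. For a fixed $x$ this cannot happen, because the only randomness is in $K_j$, which varies over a range shorter than the memory $1/\gamma$ of the filters. The obstruction is akin to the volume bounds for radar ambiguity functions \cite{price}.

\begin{lem}\label{lem:gram}
For every $\theta$ there are $a,b\in\{1,2,3\}$ with $|\Gamma_{ab}-1/(a+b)|\geq\sigma/6$.
\end{lem}
\begin{proof}
Suppose not. Then $\Gamma$ is within $\sigma/2$ in operator norm of $(1/(a+b))$, whose trace is $11/12$. So the eigenvalues of $\Gamma$ lie in $[\sigma/2,2]$. For $v\in\mathbb C^3$ let
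\[
f(t)=e^{\ii p\theta t}\sum_av_ar_au_a(t).
\]
We can choose a unit vector $v$ satisfying the two linear conditions $\sum_av_a=0$ and $\E f(K_j)=0$. By (\ref{eq:recursion}) and the first condition,
\[
f(t+1)=e^{\ii p\theta t}\sum_av_a\big(u_a(t)-x_{t+1}\big)=e^{\ii p\theta t}\sum_av_au_a(t).
\]
Thus $f(t+1)-f(t)=\gamma e^{\ii p\theta t}\sum_aav_au_a(t)$. Since $r_a\geq1/2$, the eigenvalue bounds give
\[
\gamma\,\E|f(K_j)|^2\geq\sigma/8,\qquad\gamma\,\E|f(K_j+1)-f(K_j)|^2\leq18\gamma^2.
\]
Lemma~\ref{lem:poincare} applies to $K_j$ with constant $4(W^2+j)/p^2\leq8W^2/p^2$. It yields $\sigma/8\leq144W^2\beta^2=0.09\,\sigma$, a contradiction.
\end{proof}

\subsection{The Entropy of One Window}
We now express $\Gamma$ through the correlations $R_{j,l}$. The link is the change of variables $z=1-p+p\lambda$, familiar from trace reconstruction \cite{dos,np}. A sum of $l$ independent $\Geom(p)$ variables equals $s$ with probability $\binom{s-1}{l-1}p^l(1-p)^{s-l}$. So for $|\lambda|<1$ and bounded $g$, the binomial theorem gives
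\begin{align}\label{eq:resum}
\sum_{s\geq1}(1-p+p\lambda)^{s-1}g(K_j+s)=\frac1p\sum_{l\geq1}\lambda^{l-1}\,\E[g(K_{j+l})\mid K_j].
\end{align}

\begin{proof}[Proof of Proposition~\ref{prop:window}]
Let $0\leq\theta\leq\sqrt{\beta/2}$, and define $\lambda_a=\lambda_a(\theta)$ by $z_a=1-p+p\lambda_a$. Then
\[
|\lambda_a|^2=(1-a\beta)^2+\frac{2r_a(1-p)(1-\cos p\theta)}{p^2}.
\]
The last term lies in $[0,\theta^2]$, so
\begin{align}\label{eq:annulus}
1-3\beta\leq|\lambda_a|\leq1-\beta/2.
\end{align}
Put $\Phi_j(\lambda)=\sum_{l\geq1}R_{j,l}\lambda^{l-1}$. By (\ref{eq:resum}), for every $j\geq0$,
\begin{align}\label{eq:Phi}
\E\big[\overline{x_{K_j}}\,u_a(K_j)\big]=\Phi_j(\lambda_a)/p.
\end{align}

Now fix $0\leq j\leq W^2$, and take $a,b$ from Lemma~\ref{lem:gram}. By (\ref{eq:recursion}),
\[
u_a(t-1)\overline{u_b(t-1)}=1+g(t)+r_ar_b\,u_a(t)\overline{u_b(t)},\qquad g(t):=z_a\overline{x_t}u_a(t)+\overline{z_b\overline{x_t}u_b(t)}.
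\]
Write $r_ar_b=1-p+p\kappa$, where $\kappa=1-(a+b)\beta+abp\beta^2\in[0,1-\beta]$. Iterating the last display and applying (\ref{eq:resum}) with $\lambda=\kappa$, we get
\[
\Gamma_{ab}=\frac{\gamma}{1-r_ar_b}+\beta\sum_{s\geq1}\kappa^{s-1}\,\E g(K_{j+s}).
\]
The first term equals $1/(a+b-ab\gamma)$, which is within $\sigma/12$ of $1/(a+b)$. So the second term has modulus at least $\sigma/12$. By (\ref{eq:Phi}),
\[
\sum_{s\geq1}\beta(1-\beta)^{s-1}\big(|\Phi_{j+s}(\lambda_a)|+|\Phi_{j+s}(\lambda_b)|\big)\geq\sigma p/12.
\]
The weights $\beta(1-\beta)^{s-1}$ sum to one. Hence, by Cauchy--Schwarz, for every $\theta$ in our range,
\begin{align}\label{eq:pointwise}
\sum_{a=1}^3\sum_{s\geq1}\beta(1-\beta)^{s-1}|\Phi_{j+s}(\lambda_a(\theta))|^2\geq(\sigma p/24)^2.
\end{align}

Next we integrate over $\theta$. For $\Phi$ analytic in the unit disc, $|\Phi(\lambda_a(\theta))|^2$ is at most the mean of $|\Phi|^2$ over the disc of radius $\beta/4$ centered at $\lambda_a(\theta)$. By (\ref{eq:annulus}), these discs lie in the annulus $\Omega=\{1-4\beta\leq|\lambda|\leq1-\beta/4\}$. Since $|\lambda_a(\theta)-\lambda_a(\theta')|\geq|\theta-\theta'|/2$, each point is covered for a set of $\theta$ of measure at most $\beta$. Using Parseval's identity on each circle in $\Omega$,
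\[
\int_0^{\sqrt{\beta/2}}|\Phi_{j+s}(\lambda_a(\theta))|^2\,d\theta\leq\frac{16}{\pi\beta}\iint_\Omega|\Phi_{j+s}|^2\leq128\sum_{l\geq1}|R_{j+s,l}|^2(1-\beta/4)^{2l-2}.
\]
Together with (\ref{eq:pointwise}), this gives an absolute constant $c_2\in(0,1/2)$ such that
\[
\sum_{s\geq1}\sum_{l\geq1}\beta(1-\beta)^{s-1}(1-\beta/4)^{2l-2}|R_{j+s,l}|^2\geq2c_2\,p^2\sqrt\beta.
\]
Let $T=\lceil p^{-2}\rceil$. As $|R_{j,l}|\leq1$, the terms with $s>T$ or $l>T$ contribute $O(\beta^{-1}e^{-\beta T/4})$. This is smaller than every power of $p$, because $\beta T$ has order $p^{-2/3}$. Therefore
\begin{align}\label{eq:truncated}
\sum_{s=1}^T\sum_{l=1}^T\beta(1-\beta)^{s-1}|R_{j+s,l}|^2\geq c_2\,p^2\sqrt\beta\qquad(0\leq j\leq W^2).
\end{align}

Consider a segment $V_{j_0+1},\dots,V_{j_0+3T}$ of the window, and sum (\ref{eq:truncated}) over $j_0\leq j<j_0+T$. Only pairs of indices inside the segment appear, each with total weight at most one. So the segment has $\mathcal R^2\geq c_2p^2\sqrt\beta\,T$, and this lower bound is at most one. By Lemma~\ref{lem:corr}, the entropy of the segment is at most $3T\log k-c_2p^2\sqrt\beta\,T/128$.

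The window contains at least $W^2/(6T)$ disjoint segments. By subadditivity of entropy,
\[
W^2\log k-H(V_1,\dots,V_{W^2})\geq\frac{c_2}{768}\,p^2\sqrt\beta\,W^2=c_1\,p^2W^{3/2}\geq c_1A^{3/2},
\]
where $c_1=c_2\sigma^{1/4}/(768\sqrt{40})$.
\end{proof}

\subsection{Proof of the Lower Bound in Theorem~\ref{thm:main}}\label{sec:lower-proof}
Revealing where input blocks end in the trace is a standard way to decouple them \cite{fd}. Revealing these locations exactly would cost about $\log W$ per block, so we reveal noisy versions.

Choose $A\geq1$ with $c_1A^{3/2}\geq5$. Let $x\in\Sigma^n$, extend it arbitrarily to an infinite word, and let $Y$ be the trace of its first $n$ letters. Set $n_0=\lceil4W^2/p\rceil$ and $B=\lfloor n/n_0\rfloor$. Let $J_b$ be the number of retained positions among the first $bn_0$. For $0\leq b<B$, put
\[
S_b=J_b+Z_b,
\]
where the $Z_b\sim\Geom(1/W)$ are independent of each other and of the deletions. Write $J=(J_b)_{b<B}$ and $S=(S_b)_{b<B}$.

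We first bound the information in $S$. Each of $S_0$ and $S_b-S_{b-1}$ has variance at most $pn_0+2W^2\leq7W^2$, and so has entropy at most $\log W+3$ by (F1). Also $H(Z_b)\geq\log W$, since every value of $Z_b$ has probability at most $1/W$. As $S$ is independent of $Y$ given $J$,
\begin{align}\label{eq:side}
I(Y;S)\leq I(J;S)=H(S)-\sum_bH(Z_b)\leq3B.
\end{align}

Let $V^b$ consist of the letters $S_b+1,\dots,S_b+W^2$ of the infinite trace. Proposition~\ref{prop:window}, applied to $x_{bn_0+1}x_{bn_0+2}\cdots$, gives $H(V^b)\leq W^2\log k-5$. Call $b$ \emph{good} if $S_b+W^2\leq|Y|$ and $S_b+W^2\leq S_{b'}$ for all $b'>b$. The good windows are disjoint parts of $Y$, and their locations are determined by $S$ and $|Y|$.

An index $b$ is good whenever $Z_b\leq W^2$ and $J_{b+1}-J_b\geq2W^2$. By the Chernoff bound, this fails with probability at most $\eta=e^{-W}+e^{-W^2/2}$, and $\eta W^2\log k\leq1$. Describing $Y$ by its good windows and its remaining letters, we obtain
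\[
H\big(Y\,\big|\,S,|Y|\big)\leq\sum_bH(V^b)+\big(pn-(1-\eta)BW^2\big)\log k\leq pn\log k-4B.
\]
Since $|Y|$ is a function of $Y$, we have $I(Y;S\mid|Y|)\leq I(Y;S)$. So (\ref{eq:side}) gives $H(Y\mid|Y|)\leq pn\log k-B$, that is, $\Delta(x)\geq B$.

Letting $n\to\infty$, we get $\Delta_\infty(p)\geq1/n_0\geq c\,p^{11/3}$ for all sufficiently small $p$. Monotonicity (Observation~\ref{obs:basic}) extends this to all $p\in(0,1]$, with a smaller $c$. \qed

\section{Upper Bound}\label{sec:upper}
By Observation~\ref{obs:basic}, it suffices to find, for each sufficiently small $p$, a single word with $\Delta(x)\leq Cp^{11/3}|x|$. Let $L$ be the least multiple of $k$ with $L\geq p^{-5/3}$, and set
\[
\eps=p^{1/3},\qquad B=\lceil p^{-3}\rceil,\qquad n=BL.
\]
Note that $p^2L\leq2\eps$ and $1/p\leq p^2B\leq p^{11/3}n$.

Partition $\Z$ into the \emph{blocks} $\{(b-1)L+1,\dots,bL\}$. Let $X\in\Sigma^n$ be uniform among the words in which every block contains each letter exactly $L/k$ times. Call a set $I\subseteq[n]$ \emph{light} if it has at most $2pL$ elements in each block. Finally, define
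\[
w(t,t')=\begin{cases}k&\text{if }t=t',\\ e^{-(k-1)/L}&\text{if }t\neq t'\text{ lie in the same block},\\ 1&\text{otherwise.}\end{cases}
\]

\subsection{Agreement of Two Subsequences of a Balanced Word}
For a uniform word, the probability that two subsequences agree gains a factor $k$ each time they read the same position at the same step; the binary case is in \cite[Section~3.1]{ipw}. Balancing adds a small penalty each time they read different positions of the same block.

\begin{prop}\label{prop:agree}
Let $I=\{t_1<\dots<t_m\}$ and $I'=\{t'_1<\dots<t'_m\}$ be light. Then
\[
k^m\,\pr(X_I=X_{I'})\leq\exp\Big(Cp^2B+\frac{C|I\cap I'|}L\Big)\prod_{j=1}^mw(t_j,t'_j).
\]
\end{prop}
\begin{proof}
Consider the directed graph on $I\cup I'$ with edges $t_j\to t'_j$. The map $t_j\mapsto t'_j$ is strictly increasing, so each component is a loop or a path. Let $F$ be the number of loops. Call a component \emph{large} if it has at least three vertices, and \emph{small} otherwise. Let $\tau$ be the total number of vertices in large components. Interior vertices of paths lie in $I\cap I'$, so $\tau\leq3|I\cap I'|$.

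The event $X_I=X_{I'}$ says that $X$ is constant on each component. For independent uniform letters, this has probability $k^{F-m}$. Let $\Lambda_b$ be the density of the letters of $X$ at the positions of $I\cup I'$ in block $b$, with respect to independent uniform letters. Then
\begin{align}\label{eq:change}
k^m\,\pr(X_I=X_{I'})=k^F\,\E^*\prod_{b=1}^B\Lambda_b,
\end{align}
where under $\E^*$ each component receives one independent uniform letter. From now on we condition on the letters of the large components. Our bounds will not depend on those letters.

Fix a block $b$. It contains $s\leq4pL$ positions of $I\cup I'$. List their letters as $\xi_1,\dots,\xi_s$, starting with the $\tau_b$ positions that lie in large components. Put $\phi(\xi,\xi')=k\1_{\xi=\xi'}-1$. Sampling without replacement gives
\[
\Lambda_b=\prod_{r=1}^s\frac{L-k\,|\{r'<r:\xi_{r'}=\xi_r\}|}{L-r+1}=\prod_{r=1}^s\Big(1-\sum_{r'<r}\frac{\phi(\xi_{r'},\xi_r)}{L-r+1}\Big).
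\]
All factors are positive, and all denominators are at least $L/2$.

Among the first $\tau_b$ numerators, each of the values $L,L-k,L-2k,\dots$ occurs at most $k$ times, so the $r$th largest is at most $L-r+k$. Hence the product of the first $\tau_b$ factors is at most $e^{2k\tau_b/L}$. Applying $1-u\leq e^{-u}$ to the other factors,
\[
\Lambda_b\leq e^{2k\tau_b/L}\,e^{-Q_b},\qquad Q_b:=\sum_{r>\tau_b}\sum_{r'<r}\frac{\phi(\xi_{r'},\xi_r)}{L-r+1}.
\]
Here $|Q_b|\leq ks^2/L\leq16kp^2L\leq1$. The terms of $Q_b$ are of three kinds.
\begin{itemize}
\item Both positions lie in the same small component. The term is a constant, at least $(k-1)/L$. Let $e_b$ be the number of such terms.
\item The positions lie in two different small components. The term has mean zero even after conditioning on either letter. Each pair of components gives at most four terms.
\item One position lies in a large component. The term is a mean-zero function of the letter of one small component. Each small component gives at most $2\tau_b$ terms.
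\end{itemize}
Nonconstant terms are thus uncorrelated unless they involve the same set of small components. Therefore
\[
\E^*Q_b\geq\frac{(k-1)e_b}L,\qquad\Var^*Q_b\leq\frac{C(s^2+s\tau_b^2)}{L^2}\leq C\Big(p^2+\frac{\tau_b}L\Big),
\]
where we used $s\tau_b\leq16p^2L^2\leq L$. Since $e^u\leq1+u+Cu^2$ for $|u|\leq4$, it follows that
\[
(\E^*\Lambda_b^2)^{1/2}\leq\exp\Big(-\frac{(k-1)e_b}L+Cp^2+\frac{C\tau_b}L\Big).
\]
A small component meets at most two blocks. So by (F2), the right side of (\ref{eq:change}) is at most
\[
k^F\exp\Big(-\frac{k-1}L\sum_be_b+Cp^2B+\frac{C\tau}L\Big).
\]
The number of $j$ for which $t_j\neq t'_j$ lie in the same block is at most $\sum_be_b+\tau$. Together with $\tau\leq3|I\cap I'|$, this proves the proposition.
\end{proof}

\subsection{A Random Walk in a Balanced Potential}
To leading order, $\sum_{t'}(w(t,t')-1)$ is zero: the reward and the penalty cancel. A weak one-dimensional potential of mean zero has a much smaller effect than one of positive mean \cite{simon}. The next proposition is a discrete, time-dependent form of that principle. The exponent $1+\eps$ leaves room for H\"older's inequality later.

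\begin{prop}\label{prop:walk}
For every $m\geq1$ and all integers $t_1,\dots,t_m$,
\[
\E\Big[\1_{I_m\leq n}\prod_{j=1}^mw(t_j,I_j)^{1+\eps}\Big]\leq k^2\sqrt n\,e^{Cp^{8/3}m}.
\]
\end{prop}
\begin{proof}
We work in $\ell^2(\Z)$. Let $\mathcal W_j$ be multiplication by $w(t_j,\cdot)^{1+\eps}$, and let $(\mathcal Pg)(t)=\E g(t+G)$ with $G\sim\Geom(p)$. The expectation to be bounded is
\[
\langle\1_{\{0\}},\,\mathcal P\mathcal W_1\mathcal P\mathcal W_2\cdots\mathcal P\mathcal W_m\1_{[n]}\rangle.
\]
The operator $\mathcal P$ is a Fourier multiplier whose symbol $\varphi$ satisfies
\[
|\varphi(\omega)|^{-2}=1+\frac{2(1-p)(1-\cos\omega)}{p^2},\qquad\omega\in[-\pi,\pi].
\]
Write $\mathcal P=\mathcal H\,\mathcal U\mathcal H$, where $\mathcal H$ has symbol $|\varphi|^{1/2}\leq1$ and $\mathcal U$ is unitary. Let $\delta=A_1^4p^{8/3}$, for a constant $A_1=A_1(k)$ to be chosen. We claim that
\begin{align}\label{eq:norm}
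\|\mathcal H\mathcal W_j\mathcal H\|\leq1+\delta\qquad\text{for every }j.
\end{align}
Given this, the operator product has norm at most $(1+\delta)^{m-1}\|\mathcal W_m\|\leq k^2e^{\delta m}$, and the proposition follows.

To prove the claim, set
\[
\psi(\omega)=\delta+|\varphi(\omega)|^{-1}-1,\qquad\mathcal E(g)=\frac1{2\pi}\int_{-\pi}^\pi\psi(\omega)|\hat g(\omega)|^2\,d\omega.
\]
Since $\mathcal W_j\geq0$ and $1+\psi\leq(1+\delta)|\varphi|^{-1}$, it is enough to show that $\langle g,(\mathcal W_j-1)g\rangle\leq\mathcal E(g)$ for all $g$.

Let $g_0=g(t_j)$, and let $g_1$ be the average of $g$ over the block containing $t_j$. The function $w(t_j,\cdot)^{1+\eps}-1$ vanishes outside this block. It is at most $k-1+C\eps$ at $t_j$, and at most $-(k-1)/L$ elsewhere in the block, since $\eps L$ is large. The average of $|g|^2$ over the block is at least $|g_1|^2$, so
\begin{align}\label{eq:form}
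\langle g,(\mathcal W_j-1)g\rangle\leq(k-1)\big(|g_0|^2-|g_1|^2\big)+C\eps|g_0|^2\leq2k|g_0||g_0-g_1|+C\eps|g_0|^2.
\end{align}
We have $\psi(\omega)\geq\delta+c\min\{\omega^2/p^2,|\omega|/p\}$. Fourier inversion and Cauchy--Schwarz give, for $p$ small in terms of $A_1$,
\begin{align*}
|g_0|^2&\leq\mathcal E(g)\int_{-\pi}^\pi\frac{d\omega}{\psi(\omega)}\leq C\,\mathcal E(g)\Big(\frac p{\sqrt\delta}+p\log\frac1p\Big)\leq\frac{C\,\mathcal E(g)}{A_1^2\,\eps},\\
|g_0-g_1|^2&\leq\mathcal E(g)\int_{-\pi}^\pi\frac{\min\{4,L^2\omega^2\}}{\psi(\omega)}\,d\omega\leq C\,\mathcal E(g)\Big(p^2L+p\log\frac1p\Big)\leq C\eps\,\mathcal E(g).
\end{align*}
The constants here do not depend on $A_1$. So (\ref{eq:form}) is at most $C\mathcal E(g)/A_1$, and a large enough $A_1$ gives (\ref{eq:norm}).
\end{proof}

\subsection{Proof of the Upper Bound in Theorem~\ref{thm:main}}
Let $I,I'\subseteq[n]$ be the retained sets of two independent traces, and define
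\[
\mathcal Z(x)=\sum_yk^{|y|}\,\pr(I\text{ is light},\ x_I=y)^2.
\]
Let $\Pi=\prod_{j\leq|I|}w(I'_j,I_j)$ if $I$ and $I'$ are light and have the same size, and let $\Pi=0$ otherwise. Put $q=(1+\eps)/\eps$. By Proposition~\ref{prop:agree} and H\"older's inequality,
\[
\E\mathcal Z(X)\leq e^{Cp^2B}\,\big(\E e^{Cq|I\cap I'|/L}\big)^{1/q}\,\big(\E\Pi^{1+\eps}\big)^{1/(1+\eps)}.
\]
The variable $|I\cap I'|$ is binomial with parameters $n$ and $p^2$, and $Cq/L\leq1$. So the middle factor is at most $e^{2Cp^2n/L}=e^{2Cp^2B}$. A light set has at most $2pn$ elements. Conditioning on $I'$ and applying Proposition~\ref{prop:walk} with $m=|I'|$, we get
\[
\E\Pi^{1+\eps}\leq k^2\sqrt n\,e^{Cp^{11/3}n}.
\]
Since $\log n=O(\log(1/p))$ and $1/p\leq p^2B\leq p^{11/3}n$, there is a word $x\in\Sigma^n$ with
\begin{align}\label{eq:goodword}
\log(4\mathcal Z(x))\leq Cp^{11/3}n.
\end{align}

It remains to pass from $\mathcal Z(x)$ to $\Delta(x)$. By the Chernoff bound, $I$ fails to be light with probability $\eta\leq Be^{-pL/3}$, so $\eta\leq1/2$ and $\eta n\log k\leq1$. Let $Y=x_I$, and let $\widetilde Y$ have the law of $Y$ given that $I$ is light. By Jensen's inequality,
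\[
\E|\widetilde Y|\log k-H(\widetilde Y)\leq\log\sum_yk^{|y|}\,\pr(\widetilde Y=y)^2\leq\log(4\mathcal Z(x)).
\]
Also $H(Y)\geq(1-\eta)H(\widetilde Y)$ and $\E|Y|\leq(1-\eta)\E|\widetilde Y|+\eta n$. Combining these with (\ref{eq:Delta}) and (\ref{eq:goodword}),
\[
\Delta(x)=\E|Y|\log k-H(Y)+H(|Y|)\leq Cp^{11/3}n+1+\log(n+1).
\]
The last two terms are at most $p^{11/3}n$ for small $p$, which completes the proof. \qed

\section{Conjectures and Open Problems}\label{sec:open}
Our two bounds lose constant factors in several places. We expect the true constant to exist.

\begin{conj}
For every $k\geq2$, the ratio $\Delta_\infty(p)/p^{11/3}$ converges as $p\to0$.
\end{conj}

Theorem~\ref{thm:main} is sharp for a \emph{typical} subsequence, but the most frequent one may do better.

\begin{question}
What is the smallest exponent that can replace $11/3$ in Theorem~\ref{thm:frequent}?
\end{question}

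The words in Section~\ref{sec:upper} are random, and we know of no explicit family with $\Delta(x)=O(p^{11/3}|x|)$. Finally, the numerical gap for binary words remains essentially as wide as before.

\begin{question}
Is $\mu_2\geq1.51$?
\end{question}

\appendix
\section{Omitted Proofs}
\begin{proof}[Proof of Lemma~\ref{lem:corr}]
Let $F(v)=\re\sum_{j<j'}a_{jj'}\overline{v_j}v_{j'}$, where $\sum|a_{jj'}|^2=t^2$ and $0<t\leq1/8$. Put $a_{jj'}=0$ for $j\geq j'$. We first show that, for $\xi$ uniform in $\Sigma^m$,
\begin{align}\label{eq:mgf}
\E e^{F(\xi)}\leq e^{32t^2}.
\end{align}
This is the decoupling argument behind the Hanson--Wright inequality \cite{rv}. Let $S$ be a uniform subset of $[m]$, and let $b_{j'}=\sum_{j\in S}a_{jj'}\overline{\xi_j}$. Then $F(\xi)=4\,\E_S\re\sum_{j'\notin S}b_{j'}\xi_{j'}$. Jensen's inequality, followed by Hoeffding's lemma for the letters outside $S$, gives
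\[
\E e^{F(\xi)}\leq\E\exp\Big(8\sum_{j'}|b_{j'}|^2\Big).
\]
Let $t_{j'}^2=\sum_j|a_{jj'}|^2$, and discard the indices with $t_{j'}=0$. Given $S$, the real and imaginary parts of $b_{j'}/t_{j'}$ are $1$-subgaussian. Every $1$-subgaussian variable $\zeta$ satisfies $\E e^{s\zeta^2}\leq(1-2s)^{-1/2}$ for $0\leq s<1/2$. By convexity and then Cauchy--Schwarz, the last display is at most
\[
\sum_{j'}\frac{t_{j'}^2}{t^2}\,\E\exp\Big(\frac{8t^2|b_{j'}|^2}{t_{j'}^2}\Big)\leq(1-32t^2)^{-1/2}\leq e^{32t^2},
\]
which proves (\ref{eq:mgf}).

We may assume $\mathcal R>0$. Take $t=\min\{\mathcal R,1\}/64$ and $a_{jj'}=(t/\mathcal R)\,\E V_j\overline{V_{j'}}$, so that $\E F(V)=t\mathcal R$. By the variational formula for divergence,
\[
m\log k-H(V)\geq\E F(V)-\log\E e^{F(\xi)}\geq t\mathcal R-32t^2\geq\tfrac1{128}\min\{\mathcal R^2,1\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poincare}]
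Write $\nabla f(t)=f(t+1)-f(t)$, and first let $G\sim\Geom(\rho)$. We have $f(G)-f(1)=\sum_{r\geq1}\nabla f(G-r)\1_{G>r}$. By memorylessness, the $r$th term has $L^2$ norm $(1-\rho)^{r/2}\|\nabla f(G)\|_2$. Since $\sum_{r\geq1}(1-\rho)^{r/2}\leq2/\rho$,
\[
\Var f(G)\leq\E|f(G)-f(1)|^2\leq4\rho^{-2}\,\E|\nabla f(G)|^2.
\]
By the Efron--Stein inequality, $\Var f(K)$ is at most the sum over $j$ of the expected variance of $f(K)$ given all summands except $G_j$. Applying the bound above to each of these variances proves the lemma.
\end{proof}

\end{document}
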